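\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kb}{\overline{k}}
\newcommand{\Orb}{\mathcal{O}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\title[Non-autonomous endomorphisms on surfaces]
{Arithmetic degrees of non-autonomous endomorphisms on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsuzawa, Sano and Shibata proved the Kawaguchi--Silverman conjecture for
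surjective endomorphisms on smooth projective surfaces.
We extend their theorem to non-autonomous systems, in which the surface and the
morphism applied at the $n$-th step depend rationally on $n$.
We also prove the conjecture for non-autonomous birational maps of surfaces.
The main step holds for every dominant rational self-map in every dimension:
an infinite Zariski dense orbit has height $O(\log n)$ only if it is
the sequence of integer points on a parametrized rational curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Fix a number field $k$, and consider a dominant rational map
$f\colon X\dashrightarrow X$ of a smooth projective variety over $\kb$, with
indeterminacy locus $I_f$. We write $X_f(\kb)$ for the set of points $P$ whose
forward orbit $\Orb_f(P)$ never meets $I_f$. Choose an ample divisor $H$ and a
Weil height $h_X\geq 1$ associated with it. The \emph{dynamical degree} of $f$
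and the \emph{arithmetic degree} of $P\in X_f(\kb)$ are
\[
\delta_f=\lim_{n\to\infty}\bigl((f^n)^*H\cdot H^{\dim X-1}\bigr)^{1/n},\qquad
\alpha_f(P)=\lim_{n\to\infty}h_X(f^n(P))^{1/n}.
\]
The first limit always exists. The following is the part of
\cite[Conjecture 6]{KS} that concerns dense orbits.

\begin{conj}[Kawaguchi--Silverman]\label{KS}
If $P\in X_f(\kb)$ has a Zariski dense orbit, then $\alpha_f(P)$ exists and
$\alpha_f(P)=\delta_f$.
\end{conj}

The main theorem of Matsuzawa, Sano and Shibata \cite{MSS} settles the
conjecture for a surjective endomorphism on a smooth projective surface.
In this paper we let the surface and the morphism change with time.

A \emph{non-autonomous system of relative dimension $d$} is a triple $(X,\pi,f)$,
where $X$ is a smooth projective variety of dimension $d+1\geq2$,
$\pi\colon X\to\P^1$ is a surjective morphism, and $f\colon X\dashrightarrow X$
is a dominant rational map such that
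\[
\pi\circ f=\pi+1 .
\]
Writing $X_t=\pi^{-1}(t)$, we are thus composing a sequence of maps
\[
X_t\dashrightarrow X_{t+1}\dashrightarrow X_{t+2}\dashrightarrow\cdots .
\]
In coordinates this is a difference equation whose coefficients are rational
functions of the time. We call the system \emph{regular} if $I_f$ lies in
finitely many fibers of $\pi$, so that all but finitely many of the maps
$X_t\to X_{t+1}$ are surjective morphisms. Nothing is assumed about the
remaining fibers, and the $X_t$ need not be isomorphic to each other.

\begin{thm}\label{main}
Conjecture \ref{KS} holds for every regular non-autonomous system $(X,\pi,f)$
of relative dimension at most $2$. Moreover, $\alpha_f(P)$ exists for every
$P\in X_f(\kb)$ with $\pi(P)\neq\infty$.
\end{thm}

The value of $\alpha_f(P)$ for an arbitrary orbit is given in
Theorem \ref{allorbits}. For a constant family, that statement gives back the
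theorem of \cite{MSS} (Remark \ref{recover}).

When the topological degree $\deg f$ is small, regularity is not needed.

\begin{thm}\label{bir}
Let $(X,\pi,f)$ be a non-autonomous system of relative dimension $2$.
If $f$ is birational, or if $\delta_f>\deg f$, then Conjecture \ref{KS} holds
for $f$.
\end{thm}

In higher dimension we obtain the following. Here
$\lambda_0=1,\lambda_1,\dots,\lambda_d$ are the dynamical degrees of $f$
relative to $\pi$ (see Section \ref{recall}), and an orbit is \emph{generic} if
every proper closed subset contains only finitely many of its terms.

\begin{thm}\label{higher}
Let $(X,\pi,f)$ be a non-autonomous system of any relative dimension.
\begin{enumerate}
\item[\rm(1)] If the system is regular and $f^*H\equiv qH$ on a general fiber
for some ample $H$ and some $q>1$, then Conjecture \ref{KS} holds for $f$.
\item[\rm(2)] Suppose that $i\geq1$ and $\lambda_i>\lambda_a$ for all $a\neq i$.
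If $P\in X_f(\kb)$ has a generic orbit, then
\[
\liminf_{n\to\infty}h_X(f^n(P))^{1/n}\geq\lambda_i/\lambda_{i-1}>1 .
\]
In particular $\alpha_f(P)=\delta_f$ if $\lambda_i=\lambda_1^i$.
\end{enumerate}
\end{thm}

Already in relative dimension one, Theorem \ref{main} covers rational self-maps
of surfaces that are not morphisms.

\begin{cor}\label{surfaces}\
\begin{enumerate}
\item[\rm(1)] Let $f$ be a dominant rational self-map on a smooth projective
surface. If some rational function $t$ satisfies $t\circ f=t+1$, then
Conjecture \ref{KS} holds for $f$.
\item[\rm(2)] Let $R\in\kb(t,y)$ have degree $q\geq2$ in $y$, and let
$y_n\in\kb$ satisfy $y_{n+1}=R(n,y_n)$ for all large $n$. Then either
$h(y_n)=cq^n+O(\log n)$ with $c>0$, or there is $m\geq1$ such that, on each
residue class modulo $m$, $y_n$ is eventually a rational function of $n$.
\end{enumerate}
\end{cor}

The obstacle in all these statements is the failure of Northcott's argument.
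For a single polarized endomorphism, an orbit of less than maximal growth has
bounded height and is therefore finite. In a non-autonomous system the height
inequalities carry an error $O(\log n)$, and such an orbit can be infinite.
For example, $y_n=n$ solves $y_{n+1}=y_n^2-n^2+n+1$.
Our replacement for Northcott's theorem classifies the orbits of logarithmic
height of an arbitrary rational map.

\begin{thm}\label{log}
Let $f$ be a dominant rational self-map on a projective variety $X$ of positive
dimension, and let $P\in X_f(\kb)$ have a Zariski dense orbit. Then
$h_X(f^n(P))=O(\log n)$ if and only if $X$ is a curve and there is a birational
morphism $\nu\colon\P^1\to X$ with $f^n(P)=\nu(n)$ for all $n\geq0$.
\end{thm}

\begin{rmk}\label{known}
The closest earlier results are the following.
\begin{enumerate}
\item Meng and Zhang \cite{MZ} extended the theorem of \cite{MSS} to singular
surfaces. For endomorphisms in higher dimension, see for instance
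\cite{MZh} and \cite{SXY}.
\item Xie \cite{Xie} proved Conjecture \ref{KS} for rational self-maps on
surfaces with $\delta_f>\deg f$, and Matsuzawa and Wang \cite{MW} proved it
when $\deg f=\delta_f^2$. The maps in Corollary \ref{surfaces} (1) have
$\delta_f=\deg f$.
\item Matsuzawa and Wang \cite{MW} bounded from below the arithmetic degrees of
generic orbits of cohomologically hyperbolic maps. A non-autonomous system is
never cohomologically hyperbolic. Theorems \ref{bir} and \ref{higher} (2) are
the non-autonomous versions of the results of \cite{Xie} and \cite{MW}.
Dynamical degrees of such twisted maps are studied in \cite{AX}.
\item Halburd \cite{Hal} proposed slow growth of heights as a test for the
integrability of a difference equation. The results in \cite{Hal} and \cite{AH}
concern \emph{admissible} solutions, whose heights are assumed to grow faster
than those of the coefficients. Corollary \ref{surfaces} (2) determines the
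remaining solutions of first order equations. Theorem \ref{bir} applies to
equations such as $y_{n+1}+y_{n-1}=R(n,y_n)$. It shows that every Zariski dense
solution computes the algebraic entropy.
\item Bell, Hu and Satriano \cite{BHS} proved that $\log n$ is the smallest
possible unbounded growth of heights along an orbit. Theorem \ref{log}
describes the orbits that attain it.
\end{enumerate}
\end{rmk}

\begin{rmk}
We do not prove Conjecture \ref{KS} for all rational self-maps on surfaces, nor
for all endomorphisms in higher dimension. Our method also does not apply when
the translation $t\mapsto t+1$ is replaced by $t\mapsto qt$, since the error in
the height inequalities is then $O(n)$.
\end{rmk}

\subsection*{Notation}
\begin{itemize}
\item Varieties and subvarieties are integral. They are defined over $\kb$
unless another field is specified.
\item $h$ is the absolute logarithmic height on projective space. For a
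projective variety $Y$, $h_Y\geq1$ is a height associated with an ample divisor.
\item $\overline\alpha_f(P)$ and $\underline\alpha_f(P)$ are the upper and lower
limits of $h_X(f^n(P))^{1/n}$.
\item We put $\ell_n=\log(n+3)$.
\item $F=\kb(t)$ is the function field of $\P^1$, and $Y_\eta$ is the generic
fiber of a morphism $Y\to\P^1$.
\item $\equiv$ and $\sim$ denote numerical and linear equivalence.
\end{itemize}

\subsection*{Outline of this paper}
Section \ref{recall} collects the facts on degrees and heights that we need.
Theorem \ref{log} is proved in Section \ref{logsec}, by the determinant method.
In Section \ref{hyp} we deduce Theorems \ref{higher} and \ref{bir}.
Section \ref{twisted} studies the generic fiber of a regular system of relative
dimension $2$ by means of the classification of surfaces.
Theorem \ref{main} and Corollary \ref{surfaces} are proved in
Section \ref{proofs}.

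\section{Dynamical degrees and heights in families}\label{recall}

\subsection{General facts}
We always have $1\leq\underline\alpha_f(P)\leq\overline\alpha_f(P)\leq\delta_f$
by \cite[Theorem 1.4]{Mat}. So Conjecture \ref{KS} amounts to the inequality
$\underline\alpha_f(P)\geq\delta_f$, and it holds when $\delta_f=1$.

If $\psi\colon X\dashrightarrow Y$ is a rational map of projective varieties,
there is $C>0$ such that
\begin{equation}\label{upper}
h_Y(\psi(x))\leq C\,h_X(x)\quad\text{wherever $\psi$ is defined}.
\end{equation}
If $\psi$ is dominant and $\psi\circ f=g\circ\psi$, then $\delta_f\geq\delta_g$,
with equality when $\psi$ is generically finite (\cite{DN}, \cite{Dang}).

\begin{lem}\label{orbits}
Let $f$ be a dominant rational self-map on a projective variety $X$, and let
$x_n=f^n(P)$ be an infinite orbit.
\begin{enumerate}
\item[\rm(1)] There is $m\geq1$ such that, for all large $i$, the closure $Y_i$
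of $\Orb_{f^m}(x_i)$ is irreducible, $Y_{i+m}=Y_i$, and $f$ induces a dominant
map $Y_i\dashrightarrow Y_{i+1}$.
\item[\rm(2)] If $\Orb_f(P)$ is Zariski dense, so is $\Orb_{f^j}(x_i)$ for all
$i\geq0$ and $j\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The closures of the sets $\Orb_f(x_n)$ decrease, so they are eventually equal to
a closed set $Z$. The map $f$ sends $Z$ densely into itself and hence permutes
its components. As the orbit is dense in $Z$, this permutation is a single
cycle, of length $m$ say. For fixed $j$, the dimension of the closure of
$\Orb_{f^j}(x_i)$ does not increase with $i$, and any $j$ consecutive such
closures cover $Z$. So all of them have dimension $\dim Z$. Both assertions
follow.
\end{proof}

\subsection{Non-autonomous systems}
Let $(X,\pi,f)$ be a non-autonomous system of relative dimension $d$.
The fibers of $\pi$ are connected. Indeed, if $X\to B\to\P^1$ is the Stein
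factorization, then $f$ induces an automorphism of $B$ lying over $t\mapsto t+1$.
The branch points of $B\to\P^1$ in $\A^1$ form a finite set stable under
translation, so there are none, and $B\to\P^1$ is an isomorphism.

For $0\leq a\leq d$ and general $t$, put
\[
\deg_a(j)=\bigl(((f^j)^*H)^a\cdot H^{d-a}\cdot X_t\bigr),\qquad
\lambda_a=\lim_{j\to\infty}\deg_a(j)^{1/j},
\]
where the intersection number is computed on the graph of $f^j$.
By \cite{DN} (see also \cite{Dang}), these limits exist, the ratios
$\mu_a=\lambda_a/\lambda_{a-1}$ satisfy $\mu_1\geq\dots\geq\mu_d$, and
\[
\delta_f=\lambda_1,\qquad \deg f=\lambda_d .
\]
The triple $(X,\pi/j,f^j)$ is again a non-autonomous system.

If $P\in X_f(\kb)$ and $\pi(P)\neq\infty$, then $\pi(f^n(P))=\pi(P)+n$.
So the orbit meets each fiber at most once, and
$h_{\P^1}(\pi(f^n(P)))=O(\ell_n)$. This applies in particular to dense orbits.

\begin{lem}\label{height}
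Let $Y$ be a projective variety, $\pi\colon Y\to\P^1$ a surjective morphism, and
$B$ an $\R$-Cartier divisor on $Y$. If $B$ is big on $Y_\eta$, then there is
$C>0$ such that
\[
h_B(y)\geq-C\,h_{\P^1}(\pi(y))
\]
for all $y$ outside a proper closed subset. If $B$ is ample on $Y_\eta$, this
subset can be taken to be a finite union of fibers.
\end{lem}

\begin{proof}
Subtract a small ample $\R$-divisor from $B$ and take a multiple. We may then
assume that $B$ is Cartier and that $B|_{Y_\eta}$ has a nonzero section
(respectively, is globally generated). For large $m$ the sheaf
$\pi_*\Orb_Y(B)\otimes\Orb(m)$ is globally generated. Then the base locus of
$B+m\pi^*\Orb(1)$ meets $Y_\eta$ in the base locus of $B|_{Y_\eta}$. A height is
bounded below outside the base locus.
\end{proof}

\begin{lem}\label{growth}
Let $0\leq\beta<1<\Theta$, and let $a_n\geq1$ be a sequence such that
\begin{equation}\label{rec}
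a_{n+2}-\beta a_{n+1}\geq\Theta(a_{n+1}-\beta a_n)-C\ell_n
\end{equation}
for all large $n$. Then either $a_n=O(\ell_n)$ or
$\liminf a_n^{1/n}\geq\Theta$.
\end{lem}

\begin{proof}
Put $u_n=a_{n+1}-\beta a_n$ and $b_n=C\sum_{s\geq0}\Theta^{-s-1}\ell_{n+s}$.
Then $b_n=O(\ell_n)$, and $u_{n+1}-b_{n+1}\geq\Theta(u_n-b_n)$ whenever
\eqref{rec} holds. If $u_n>b_n$ for some large $n$, we get the second
alternative. Otherwise $a_{n+1}\leq\beta a_n+O(\ell_n)$, which gives the first.
\end{proof}

\section{Orbits of logarithmic height}\label{logsec}

In this section we prove Theorem \ref{log}. We use the following form of the
determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}.

\begin{thm}[{Broberg \cite[Theorem 1]{Bro}; see also \cite{Chen}}]\label{det}
Let $K$ be a number field, and let $M$, $r$, $\Delta$ be positive integers.
There is a constant $C$ with the following property. For every subvariety
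$W\subset\P^M$ of dimension $r$ and degree $\Delta$ and every $T\geq1$, the
points of $W\cap\P^M(K)$ of height at most $T$ lie on at most
\[
C\exp\bigl(2[K:\Q](r+1)\Delta^{-1/r}\,T\bigr)
\]
hypersurfaces of degree at most $C$, none of which contains $W$.
\end{thm}

In the references $W$ is defined over $K$. If it is not, its $K$-points lie on
a Galois conjugate $W'\neq W$, and one hypersurface containing $W'$ suffices.
What matters for us is that $C$ does not depend on $W$, and that the coefficient
of $T$ tends to $0$ as $\Delta\to\infty$.

\subsection{Boundedness of degrees}

\begin{prop}\label{bounded}
Let $X\subset\P^M$, $f$ and $P$ be as in Theorem \ref{log}, and assume that
$h_X(f^n(P))=O(\ell_n)$. Then the graphs of the iterates $f^j$ have bounded
degree in the Segre embedding of $X\times X$.
\end{prop}

\begin{proof}
The points $x_n=f^n(P)$ are distinct, and they are all defined over one number
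field $K$. Let $U_j\subset X$ be the open set of points at which $f$ can be
applied $j$ times. It contains the orbit. For a subvariety $V$ meeting $U_j$,
let $\Gamma_j(V)\subset X\times X$ be the closure of the graph of
$f^j|_{V\cap U_j}$. This is a component of $\Gamma_j(X)\cap(V\times X)$. By
B\'ezout's theorem its degree is bounded in terms of $j$ and $\deg V$.
Note also that the two projections $X\times X\to X$ do not increase the degree
of a subvariety.

For a closed subset $V\subset X$, put
\[
c_N(V)=\#\{0\leq n\leq N\mid x_n\in V\}.
\]
Call an integer $r\geq0$ \emph{rich} if for every $\varepsilon>0$ there is
$\Delta$ such that, for infinitely many $N$, some subvariety $V$ of dimension at
most $r$ and degree at most $\Delta$ has $c_N(V)\geq N^{1-\varepsilon}$.
Then $\dim X$ is rich and $0$ is not. Let $r\geq1$ be the least rich integer.

Since $r-1$ is not rich, there is $0<\varepsilon<1/3$ with the following
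property. For every $\Delta$, and every closed subset $Z$ of dimension less than
$r$ whose components have total degree at most $\Delta$,
\begin{equation}\label{poor}
c_N(Z)=O_\Delta(N^{1-3\varepsilon}).
\end{equation}
Fix this $\varepsilon$. Since $r$ is rich, there are a constant $\Delta_0$, an
infinite set $\mathcal N$ of positive integers, and subvarieties $V_N$ for
$N\in\mathcal N$, such that
\[
\dim V_N=r,\qquad\deg V_N\leq\Delta_0,\qquad c_N(V_N)\geq N^{1-\varepsilon}.
\]
Each $V_N$ meets the orbit, and so meets every $U_j$.

\smallskip
\emph{Step 1. There is $\Delta_1$ such that, for each $j$, we have
$\deg\Gamma_j(V_N)\leq\Delta_1$ for all sufficiently large $N\in\mathcal N$.}

There is $C_0$, independent of $j$, such that the points $(x_n,x_{n+j})$ with
$n\leq N$ have height at most $C_0\log N$ as soon as $N\geq j+2$. Choose
$\Delta_1$ with
\[
2[K:\Q](r+1)\Delta_1^{-1/r}C_0\leq\varepsilon .
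\]
Fix $j$, and suppose that $\deg\Gamma_j(V_N)>\Delta_1$. This degree is $O_j(1)$.
By Theorem \ref{det}, the points $(x_n,x_{n+j})$ with $n\leq N$ and $x_n\in V_N$
lie on $O_j(N^\varepsilon)$ proper hypersurface sections of $\Gamma_j(V_N)$, each
of degree $O_j(1)$. Project these sections to the first factor and apply
\eqref{poor}. We get
\[
N^{1-\varepsilon}\leq c_N(V_N)=O_j(N^{1-2\varepsilon}),
\]
which bounds $N$ in terms of $j$.

\smallskip
\emph{Step 2. For infinitely many $N\in\mathcal N$, we have
$\deg\Gamma_j(V_N)\leq\Delta_1$ for all $j$.}

The $V_N$ have bounded degree, so they define points $[V_N]$ of a Hilbert scheme
of finite type. The closure of $\{[V_N]\mid N\geq N_0\}$ is independent of $N_0$
for large $N_0$. Let $\mathcal T$ be one of its components, and write $V^s$ for
the subscheme corresponding to $s\in\mathcal T$. For every $N_0$, the points
$[V_N]\in\mathcal T$ with $N\geq N_0$ are dense in $\mathcal T$.

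Fix $j$. For $s$ in a dense open subset $\mathcal T_j\subset\mathcal T$, the
scheme $V^s$ is integral, it meets $U_j$, and $\deg\Gamma_j(V^s)$ is constant.
By Step 1 this constant is at most $\Delta_1$. Now take any $N$ with
$[V_N]\in\mathcal T$. Choose a smooth curve mapping to $\mathcal T$ whose image
contains $[V_N]$ and meets $\mathcal T_j$. Over this curve, take the closure of
the family of the graphs $\Gamma_j(V^s)$, $s\in\mathcal T_j$. It is flat, so its
fibers have dimension $r$ and degree at most $\Delta_1$. Since the family of the
$V^s$ is also flat, the fiber over $[V_N]$ contains $\Gamma_j(V_N)$. Hence
$\deg\Gamma_j(V_N)\leq\Delta_1$. The set of $N$ with $[V_N]\in\mathcal T$ is
infinite and does not depend on $j$.

\smallskip
\emph{Step 3. If $N$ is large and as in Step 2, then $V_N=X$.}

Let $A=\{0\leq n\leq N\mid x_n\in V_N\}$. There are $\binom{\#A}{2}$ pairs in
$A$, and their differences lie between $1$ and $N$. So some $j\geq1$ is the
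difference of at least $N^{1-2\varepsilon}/4$ pairs. Let $W$ be the projection
of $\Gamma_j(V_N)$ to the second factor. Then $\dim W\leq r$,
$\deg W\leq\Delta_1$, and
\[
c_N(V_N\cap W)\geq N^{1-2\varepsilon}/4 .
\]
If $W\neq V_N$, then $V_N\cap W$ has dimension less than $r$ and total degree at
most $\Delta_0\Delta_1$. This contradicts \eqref{poor} for large $N$. So
$W=V_N$, and $V_N$ contains $\Orb_{f^j}(x_n)$ for $n\in A$. By
Lemma \ref{orbits} (2) we get $V_N=X$.

Steps 2 and 3 give $\deg\Gamma_j(X)\leq\Delta_1$ for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{log}}
The ``if'' part is clear. Conversely, put $x_n=f^n(P)$ and assume that
$h_X(x_n)=O(\ell_n)$.

By Proposition \ref{bounded}, the numbers $(\deg f)^j$ are bounded. So $f$ is
birational, and its iterates have bounded degree. By Weil's regularization
theorem (\cite{Weil}; see also \cite{Can}), such a map is birationally conjugate
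to an automorphism of a projective variety $X'$, some power of which lies in
$\Aut^0(X')$. Choose $m\geq1$ such that $g=f^m$ generates a Zariski dense
subgroup of a connected commutative algebraic group $G\subset\Aut^0(X')$.

A $g$-invariant rational function takes a single value on the points of the
dense set $\Orb_g(P)$ where it is defined, so it is constant. By Rosenlicht's
theorem, $G$ has an open orbit in $X'$. Since $G$ is commutative and acts
faithfully, this orbit is isomorphic to $G$. We obtain a birational map
$\psi\colon X\dashrightarrow G$ which conjugates $f^m$ to the translation by $g$.
It is defined at infinitely many points of $\Orb_g(P)$. If $x_i$ is one of them,
then $\psi(x_{i+ms})=\psi(x_i)+sg$ for infinitely many $s\geq0$.

Suppose that $G$ is not a vector group. Then it surjects onto $\mathbb G_m$ or
onto a nonzero abelian variety, and the image of $g$ is not torsion. So the
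height of the image of $\psi(x_i)+sg$ grows at least linearly in $s$. By
\eqref{upper}, this contradicts $h_X(x_n)=O(\ell_n)$.

Thus $G$ is a vector group with a dense cyclic subgroup, that is,
$G=\mathbb G_a$. Hence $X$ is a rational curve. The map $f$ lifts to an
automorphism of the normalization $\nu\colon\P^1\to X$. This automorphism is
parabolic, because its $m$-th power is. In a suitable coordinate it is
$u\mapsto u+1$, and $0$ lies over $P$. Then $x_n=\nu(n)$ for all $n$. \qed

\section{Systems with a dominant relative degree}\label{hyp}

Throughout this section, $(X,\pi,f)$ is a non-autonomous system of relative
dimension $d$, and $x_n=f^n(P)$ is a Zariski dense orbit. Since $\dim X\geq2$,
Theorem \ref{log} and Lemma \ref{orbits} (2) show that
\begin{equation}\label{notlog}
\text{the sequence }\bigl(h_X(x_{b+jn})\bigr)_{n\geq0}\text{ is not }O(\ell_n),
\quad\text{for any }b\geq0,\ j\geq1 .
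\end{equation}

\subsection{Proof of Theorem \ref{higher}}

\begin{prop}\label{expanding}
Assume that the system is regular and that $(f^j)^*H-\theta^jH$ is ample on
$X_\eta$ for some $j\geq1$ and $\theta>1$. Then
$\underline\alpha_f(P)\geq\theta$.
\end{prop}

\begin{proof}
Lemma \ref{height}, applied on the graph of $f^j$, gives
\[
h_X(x_{n+j})\geq\theta^jh_X(x_n)-C\ell_n
\]
for all large $n$. Apply Lemma \ref{growth} with $\beta=0$ to each residue class
modulo $j$, and use \eqref{notlog}.
\end{proof}

In the situation of Theorem \ref{higher} (1) we have $\delta_f=q$, and
Proposition \ref{expanding} applies with $j=1$ and any $\theta\in(1,q)$.
This proves (1).

For (2) we use a relative version of the recursive inequalities of
Matsuzawa--Wang \cite{MW} and Xie \cite{Xie}. Assume that $i\geq1$ and
$\lambda_i>\lambda_a$ for all $a\neq i$. Then $\mu_i>1$. Put $\xi=\mu_{i+1}$ if
$i<d$, and $\xi=1/2$ if $i=d$, so that $0<\xi<1$.

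\begin{lem}\label{recursive}
Let $\max\{1,\mu_i\xi\}<\theta<\mu_i$. For large $j$, put $\Theta=\theta^j$ and
$\beta=(\mu_i\xi/\theta)^j$. Then there are $C>0$ and a proper closed subset
$Z\subset X$ such that
\[
h_X(x_{n+2j})-\beta h_X(x_{n+j})\geq
\Theta\bigl(h_X(x_{n+j})-\beta h_X(x_n)\bigr)-C\ell_n
\]
whenever $x_n\notin Z$.
\end{lem}

\begin{proof}
Let $Y\subset X^3$ be the closure of the image of $(\mathrm{id},f^j,f^{2j})$.
It is birational to $X$ and contains the points $(x_n,x_{n+j},x_{n+2j})$.
Let $L_0,L_1,L_2$ be the pullbacks of $H$ to $Y_\eta$ by the three projections.
Put $c=\Theta\beta=(\mu_i\xi)^j$ and $A=L_2+cL_0$. By Lemma \ref{height} it
suffices to show that $A-(\Theta+\beta)L_1$ is big. By Siu's inequality, this
holds if
\begin{equation}\label{siu}
(A^d)>d(\Theta+\beta)(A^{d-1}\cdot L_1).
\end{equation}

The reverse Khovanskii--Teissier inequality (\cite[Theorem 3.5]{JL}; see also
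\cite[Theorem 3.4.3]{Dang}) states that nef divisors $B,N_1,\dots,N_d$ on a
projective variety of dimension $d$ satisfy
\[
(B^d)(N_1\cdots N_d)\leq\binom da
(N_1\cdots N_a\cdot B^{d-a})(B^a\cdot N_{a+1}\cdots N_d).
\]
Taking $B=L_1$, we find
\[
(L_2^a\cdot L_1\cdot L_0^{d-1-a})\leq C'\deg_a(j)\deg_{a+1}(j)
\]
with $C'$ independent of $j$. Therefore
\[
\limsup_{j\to\infty}(A^{d-1}\cdot L_1)^{1/j}\leq\max_{0\leq a<d}T_a,
\qquad T_a=(\mu_i\xi)^{d-1-a}\lambda_a\lambda_{a+1}.
\]
The ratio $T_{a+1}/T_a=\mu_{a+1}\mu_{a+2}/(\mu_i\xi)$ is at least $1$ for
$a\leq i-2$ and at most $1$ for $a\geq i-1$. So the maximum is $T_{i-1}$.
On the other hand, $(A^d)\geq c^{d-i}\deg_i(2j)$, so
\[
\liminf_{j\to\infty}(A^d)^{1/j}\geq(\mu_i\xi)^{d-i}\lambda_i^2=\mu_iT_{i-1}.
\]
Since $\Theta+\beta\leq2\theta^j$ and $\theta<\mu_i$, inequality \eqref{siu}
holds for large $j$.
\end{proof}

If the orbit is generic, it meets $Z$ only finitely often. Then
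Lemma \ref{growth} and \eqref{notlog}, applied to each residue class modulo $j$,
give $\underline\alpha_f(P)\geq\theta$. Letting $\theta\to\mu_i$ proves
Theorem \ref{higher} (2). For its last assertion, note that
$\lambda_i=\lambda_1^i$ implies $\mu_i=\lambda_1=\delta_f$.

\subsection{Proof of Theorem \ref{bir}}
Let $d=2$. If $f$ is birational, then $\delta_f=1$ or $\delta_f>\deg f$. So we
may assume that $\lambda_1>\lambda_2$. Fix $\lambda_2<\theta<\lambda_1$, and take
$j$, $\Theta$, $\beta$, $Z$ from Lemma \ref{recursive} with $i=1$.

Fix $b\geq0$, and put
\[
g=f^j,\qquad e=\deg g=\lambda_2^j<\Theta,\qquad
y_n=x_{b+jn},\qquad a_n=h_X(y_n).
\]
Let $\mathcal R=\{n\mid y_n\in Z\}$. Inequality \eqref{rec} holds for
$n\notin\mathcal R$. If $\mathcal R$ is finite for every $b$, we conclude as in
the previous subsection. So assume that $\mathcal R$ is infinite. We show that
$a_n=O(\ell_n)$, contrary to \eqref{notlog}.

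As in \cite{Xie}, we use the weak dynamical Mordell--Lang theorem
\cite[Corollary 1.5]{BGT}: the set of times at which an orbit of a rational map
visits a closed subset is a finite union of arithmetic progressions and a set
of Banach density zero. By Lemma \ref{orbits} (2), $\mathcal R$ contains no
infinite arithmetic progression. So it has Banach density zero.

\begin{lem}\label{return}
There is $C_1>0$ such that, for every $m\geq1$,
\[
a_r\leq C_1e^ma_{r-m}+O_m(\ell_r)\qquad(r\in\mathcal R,\ r\geq m).
\]
\end{lem}

\begin{proof}
Let $C_1=1+\sum_{Z'}(H\cdot Z'\cdot X_t)$, where $Z'$ runs over the
two-dimensional components of $Z$. Let $W$ be a positive-dimensional component
of the closure of $\{(y_{r-m},y_r)\mid r\in\mathcal R,\ r\geq m\}$, with
projections $p_1,p_2$ to $X$. Then $W$ is the graph of $g^m$ on a subvariety
$Y$ which dominates $\P^1$ and is mapped into $Z$. In particular $Y\neq X$.

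We claim that $C_1e^mp_1^*H-p_2^*H$ is ample on $W_\eta$. This is trivial if
$\dim Y=1$. If $\dim Y=2$, then $W_\eta$ is an integral curve, on which $p_1^*H$
has degree at least $1$. If $g^m$ contracts $Y$, then $p_2^*H$ has degree $0$ on
$W_\eta$. Otherwise $g^m$ maps $Y$ onto some $Z'$. The degree of
$Y\dashrightarrow Z'$ is the residue degree of an extension of discrete
valuation rings in a field extension of degree $e^m$, so it is at most $e^m$.
Thus $p_2^*H$ has degree less than $C_1e^m$ on $W_\eta$, which proves the claim.

Now apply Lemma \ref{height} to each $W$. Only finitely many $r$ are left out.
\end{proof}

Let $s<r$ be consecutive elements of $\mathcal R$. Put
$u_n=a_{n+1}-\beta a_n$ and $w_n=\Theta a_n-a_{n+1}$. For $s<n<r$, inequality
\eqref{rec} can be written in the two forms
\[
u_n\leq\Theta^{-1}(u_{n+1}+C\ell_n),\qquad w_{n+1}\leq\beta w_n+C\ell_n .
\]
By \eqref{upper}, $a_{n+1}=O(a_n)$. So $u_r=O(a_r)$ and $w_{s+1}=O(a_s)$.
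Since $u_n+w_n=(\Theta-\beta)a_n$, there is $C_2$, independent of $s$ and $r$,
such that
\begin{equation}\label{gap}
a_n\leq C_2\bigl(\beta^{n-s}a_s+\Theta^{n-r}a_r+\ell_n\bigr)\qquad(s<n\leq r).
\end{equation}
As $e<\Theta$, we can fix $m$ with $C_1C_2(e/\Theta)^m\leq1/2$. If $r-s>m$, we
insert \eqref{gap} with $n=r-m$ into Lemma \ref{return} and obtain
\begin{equation}\label{step}
a_r\leq C_3\bigl(\beta^{r-s}a_s+\ell_r\bigr).
\end{equation}
After enlarging $C_3\geq1$, this also holds for $r-s\leq m$, because
$a_{n+1}=O(a_n)$.

Write $\mathcal R=\{r_0<r_1<\cdots\}$, and choose $T$ with $C_3\beta^T\leq1/2$.
Since $\mathcal R$ has Banach density zero, there is $q\geq1$ such that
$r_{v+q}-r_v\geq Tq$ for all $v$. Applying \eqref{step} $q$ times gives
\[
a_{r_{v+q}}\leq\tfrac12a_{r_v}+qC_3^q\,\ell_{r_{v+q}} .
\]
Hence $a_r=O(\ell_r)$ for $r\in\mathcal R$. As $\ell_r\leq\ell_n+(r-n)$ for
$n\leq r$, inequality \eqref{gap} now gives $a_n=O(\ell_n)$ for all $n$.
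This contradiction proves Theorem \ref{bir}. \qed

\section{Twisted endomorphisms on surfaces}\label{twisted}

Let $\Omega$ be an algebraic closure of $F=\kb(t)$. A \emph{twisted
endomorphism} of a smooth projective variety $S$ over $\Omega$ is a surjective
morphism of schemes $\varphi\colon S\to S$ lying over $\Spec\sigma$, where
$\sigma$ is an automorphism of $\Omega$ over $\kb$ which translates $t$ by a
positive integer. Equivalently, $\varphi$ is a surjective $\Omega$-morphism from
$S$ to a conjugate of $S$. Conjugation does not change intersection numbers or
Euler characteristics.

Let $S$ be a surface, and let $e$ be the degree of $\varphi$. On $\NS(S)_\R$ we
have
\begin{equation}\label{similitude}
(\varphi^*A\cdot\varphi^*B)=e\,(A\cdot B).
\end{equation}
So $\varphi^*$ is bijective, $\varphi^*\varphi_*=e$, and $\varphi$ is finite.
Write $K_S\sim\varphi^*K_S+R$, where $R\geq0$ is the ramification divisor.
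Let $\lambda$ be the spectral radius of $\varphi^*$. In this section we assume
that
\[
\lambda\leq e<\lambda^2 .
\]
Then $e\geq2$, and $\mu=e/\lambda$ satisfies $1\leq\mu<\lambda$.

By the Hodge index theorem, $e^{-1/2}\varphi^*$ is a loxodromic isometry of a
hyperbolic space. Hence $\lambda$ and $\mu$ are simple eigenvalues of
$\varphi^*$, and all other eigenvalues have modulus $\sqrt e$. For $H$ ample, the
classes
\[
D=\lim_{n\to\infty}\lambda^{-n}(\varphi^*)^nH,\qquad
D'=\lim_{n\to\infty}\mu^{n}(\varphi^*)^{-n}H
\]
are nef eigenvectors for $\lambda$ and $\mu$. They satisfy $(D^2)=(D'^2)=0$ and
$(D\cdot D')>0$. We call an irreducible curve $C$ \emph{$D$-trivial} if
$(D\cdot C)=0$. By the projection formula, $C$ is $D$-trivial if and only if
$\varphi(C)$ is.

\begin{prop}\label{structure}
Either a positive multiple of $D$ is the class of a semiample divisor, or $S$ is
birational to an abelian surface.
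\end{prop}

The proof follows the division into cases used in \cite{MSS}, which goes back to
Nakayama \cite{Nak} and Fujimoto \cite{Fuj}. Their results are stated for
untwisted maps, so we give the arguments.

\subsection{Reduction to minimal surfaces}
The first lemma is Nakayama's argument.

\begin{lem}\label{negative}
There are only finitely many irreducible curves $C\subset S$ with $(C^2)<0$.
Each of them satisfies $(\varphi^m)^*C=e^{m/2}C$ for some $m\geq1$, and
$(D\cdot C)=(D'\cdot C)=0$.
\end{lem}

\begin{proof}
Since $\varphi^*\varphi_*=e$, the effective divisor $\varphi^*(\varphi(C))$ is
numerically proportional to $C$. As $(C^2)<0$, it is equal to $aC$ for an integer
$a\geq1$. So $\varphi^{-1}(\varphi(C))=C$ and $a^2(C^2)=e\,(\varphi(C)^2)$.
In particular $\varphi$ acts injectively on the set of negative curves.

If $C$ is not a component of $R$, then $a=1$, and $\varphi$ divides the
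self-intersection by $e$. Hence the forward orbit of $C$ passes through the
components of $R$ infinitely often. It follows that $C$ is periodic and that its
cycle contains a component of $R$. This gives the finiteness and the formula for
$(\varphi^m)^*C$. The last assertion follows from \eqref{similitude}, since
$\lambda,\mu\neq\sqrt e$.
\end{proof}

\begin{lem}\label{trivial}
If there are infinitely many $D$-trivial curves, then a positive multiple of $D$
is the class of a semiample divisor.
\end{lem}

\begin{proof}
By Lemma \ref{negative} and the Hodge index theorem, infinitely many of these
curves have classes proportional to $D$. They are pairwise disjoint. By a theorem
of Totaro \cite[Theorem 2.1]{Tot}, three pairwise disjoint connected effective
divisors with proportional classes on a complex projective manifold are rational
multiples of fibers of a morphism to a curve. In particular they are semiample.
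Apply this after embedding $\Omega$ in $\mathbb C$.
\end{proof}

Let $E\subset S$ be a $(-1)$-curve. By Lemma \ref{negative}, an iterate of
$\varphi$ descends to the contraction of $E$, and $D$ is the pullback of the
corresponding eigenvector. So it suffices to prove Proposition \ref{structure}
when $S$ is minimal. Since $\NS(S)$ has rank at least $2$, either $S$ is then a
$\P^1$-bundle over a curve, or $K_S$ is nef.

\subsection{$\P^1$-bundles over curves}
Let $p\colon S\to B$ be a $\P^1$-bundle with fiber $G$. The only isotropic lines
in $\NS(S)_\R$ are $\R D$ and $\R D'$. By Lemma \ref{negative} there are no
negative curves. If the class of $G$ lies in $\R D$, we are done. So assume that
it lies in $\R D'$. Then $\varphi$ induces a twisted endomorphism $\varphi_B$ of
$B$ of degree $\mu$, and $\varphi$ has degree $\lambda\geq2$ on the fibers.

By Lemma \ref{trivial}, it is enough to derive a contradiction from the
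assumption that there are only finitely many $D$-trivial curves. Let $\Sigma$ be
their sum, so that $\varphi^{-1}(\Sigma)=\Sigma$.

We have $(K_{S/B}^2)=0$ and $(K_{S/B}\cdot G)=-2$, so the class of $K_{S/B}$ lies
in $\R D$. The relative ramification divisor is effective and linearly equivalent
to $K_{S/B}-\varphi^*K_{S/B}$. Its class also lies in $\R D$, so it is supported
in $\Sigma$. Thus $\varphi$ restricts to finite \'etale maps of degree $\lambda$
between general fibers of $S\setminus\Sigma\to B$. Comparing Euler
characteristics gives $(\Sigma\cdot G)=2$.

If $\Sigma$ is irreducible, then $\varphi$ acts on its normalization $B'$, and we
replace $S$ by $S\times_BB'$. So we may assume that $\Sigma=C_1+C_2$ is a sum of
two sections. Their classes lie in $\R D$, so $C_1\equiv C_2$ and the sections
are disjoint. After replacing $\varphi$ by $\varphi^2$, we have
$\varphi^*C_i=\lambda C_i$. Write $C_1-C_2\sim p^*Q$ with $Q\in J(\Omega)$, where
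$J=\Jac(B)$. Then
\[
\varphi_B^*Q=\lambda Q .
\]

\begin{lem}
The point $Q$ is torsion.
\end{lem}

\begin{proof}
Let $\hat h$ be the N\'eron--Tate height on $J(\Omega)$ for the theta
polarization, normalized with respect to the function field $F$. The map
$\varphi_B^*$ is the composite of a conjugation and of the pullback by a morphism
of degree $\mu$. The conjugation preserves heights, because $\sigma$ permutes the
places of $F$. The pullback multiplies the polarization by $\mu$. Hence
$\lambda^2\hat h(Q)=\mu\,\hat h(Q)$, and $\hat h(Q)=0$.

By the Lang--N\'eron theorem \cite[Chapter 6, Theorem 5.4]{Lang}, a point of
height zero has a positive multiple in $J_0(\kb)$, where $J_0$ is the
$\Omega/\kb$-trace of $J$. Since $\sigma$ fixes $\kb$, the map $\varphi_B^*$
induces an endomorphism $\psi$ of $J_0$, which multiplies the restricted
polarization by $\mu$. As $\mu\neq\lambda^2$, the kernel of $\psi-\lambda$ is
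finite. It contains a positive multiple of $Q$.
\end{proof}

Thus $mC_1\sim mC_2$ for some $m\geq1$. The resulting pencil contains infinitely
many $D$-trivial curves, a contradiction.

\subsection{Surfaces with nef canonical divisor}
Assume that $K_S$ is nef. By \eqref{similitude},
\[
(K_S\cdot D')=\lambda(K_S\cdot D')+(R\cdot D'),
\]
so $(K_S\cdot D')=0$. By the Hodge index theorem, $K_S\equiv cD'$ with $c\geq0$.
Then $R\equiv(1-\mu)cD'$ with $\mu\geq1$, which forces $R=0$. So $\varphi$ is
\'etale, and $\chi(\Orb_S)=e\,\chi(\Orb_S)$ gives $\chi(\Orb_S)=0$.
Since also $(K_S^2)=0$, the surface $S$ is abelian, hyperelliptic, or of Kodaira
dimension $1$.

If $S$ is abelian, there is nothing to prove. If $S$ is hyperelliptic, then
$\NS(S)$ has rank $2$. Its two isotropic lines are spanned by the fibers of the
two elliptic fibrations, so $D$ is proportional to one of these fibers.

Let $\kappa(S)=1$. Then $c>0$ and $\mu=1$. So $\lambda=e$ is an integer, and a
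positive multiple of $D$ is an integral class. By Noether's formula the
topological Euler characteristic of $S$ vanishes. Hence all fibers of the
elliptic fibration are multiples of smooth curves. By
\cite[Lemma VI.7 and Proposition VI.8]{Bea}, there is a finite surjective
morphism $E\times C\to S$, where $E$ is an elliptic curve and the curves
$E\times\{c_0\}$ are mapped to fibers.

Put $A=[\{0\}\times C]$ and $G=[E\times\{c_0\}]$. There is an isomorphism $\iota$
from $\Hom(\Jac(C),E)$ onto the orthogonal complement of $A$ and $G$ in
$\NS(E\times C)$, with the following property: for $a\in\mathbb Z$ and
$u\colon C\to E$, the fibers of the map
\[
v_{a,u}\colon E\times C\to E,\qquad(y,z)\mapsto ay+u(z),
\]
have class $a^2A+a\,\iota(u)+(\deg u)G$.

Write the pullback of an integral multiple of $D$ as $N=aA+\iota(u)+bG$.
Here $a>0$, because $(D\cdot K_S)>0$. The class of a fiber of $v_{a,u}$ differs
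from $aN$ by a multiple of $G$. Both classes have square zero and positive degree
on $G$, so they are equal. The images in $S$ of the fibers of $v_{a,u}$ therefore
give infinitely many $D$-trivial curves. Lemma \ref{trivial} completes the proof
of Proposition \ref{structure}. \qed

\section{Proof of the main theorem}\label{proofs}

\subsection{Dense orbits}\label{dense}
Let $(X,\pi,f)$ be a regular system of relative dimension $d\leq2$, and let $P$
have a Zariski dense orbit. Put $\lambda=\delta_f$ and $e=\deg f$. We may assume
that $\lambda>1$, and we must show that $\underline\alpha_f(P)\geq\lambda$.

If $d=1$, this is Theorem \ref{higher} (1). Note that every system of relative
dimension $1$ is regular, because $I_f$ is then finite.

Let $d=2$. The map $f$ induces a twisted endomorphism $\varphi$ of degree $e$ on
$S=X_\eta\otimes_F\Omega$, and $\lambda=\lambda_1$ is the spectral radius of
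$\varphi^*$. By \eqref{similitude} we have $e\leq\lambda^2$. There are four cases.

\smallskip
(I) $e<\lambda$. This is a case of Theorem \ref{bir}.

\smallskip
(II) $e=\lambda^2$. By \eqref{similitude}, all eigenvalues of $\varphi^*$ have
modulus $\lambda$. Let $1<\theta<\lambda$. Then $H-\theta^j(\varphi^*)^{-j}H$ is
ample for large $j$, and so is its pullback $(\varphi^*)^jH-\theta^jH$.
Proposition \ref{expanding} gives $\underline\alpha_f(P)\geq\theta$, and we let
$\theta\to\lambda$.

\smallskip
In the remaining two cases $\lambda\leq e<\lambda^2$, and we use
Proposition \ref{structure}.

\smallskip
(III) \emph{A positive multiple of $D$ is the class of a semiample divisor.}
The class $D$ is Galois invariant, being a limit of multiples of classes defined
over $F$. Taking the sum of the Galois conjugates, we may assume that the
semiample divisor is defined over $F$. It gives a morphism
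$p\colon X_\eta\to B_\eta$ with connected fibers onto a smooth curve over $F$.
The curves contracted by $p$ are exactly the $D$-trivial ones. So $f$ descends
to $B_\eta$, and the induced map has degree $\lambda$ because
$\varphi^*D=\lambda D$.

A smooth projective model of $B_\eta$ is thus a system $(B,\pi_B,g)$ of relative
dimension $1$ with $\delta_g=\lambda$. Outside finitely many fibers, $p$ and $g$
are morphisms and $p\circ f=g\circ p$. For large $n$, the point $P'=p(f^n(P))$
therefore has a well-defined Zariski dense $g$-orbit. By \eqref{upper} and the
case $d=1$,
\[
\underline\alpha_f(P)\geq\alpha_g(P')=\lambda .
\]

\smallskip
(IV) \emph{$S$ is birational to an abelian surface.}
Let $A$ be the Albanese variety of $X_\eta$. The map $f$ induces an isogeny
between $A$ and its conjugate under $t\mapsto t+1$. Isogenous abelian varieties
have the same places of bad reduction \cite{ST}. So the bad places of $A$ in
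$\A^1$ form a finite set stable under translation, and there are none.

An abelian scheme over $\A^1$ is constant. Indeed, its monodromy is trivial, and
its period map sends $\mathbb C$ to a bounded domain. Thus $A=A_0\otimes_{\kb}F$,
and the isogeny comes from an endomorphism $\psi$ of $A_0$.

Choose a zero-cycle $z$ of degree $m>0$ on $X_\eta$, and define
$b\colon X_\eta\to A_0$ by $x\mapsto[mx-z]$. The maps $b\circ f$ and $\psi\circ b$
induce the same homomorphism on Albanese varieties. So they differ by a point
$a\in A_0(F)=A_0(\kb)$. Since $X$ is smooth, $b$ extends to a morphism
$X\to A_0$. It satisfies $b\circ f=g\circ b$, where $g=\psi+a$.

The morphism $(b,\pi)\colon X\to A_0\times\P^1$ is surjective and generically
finite. Hence $\delta_g=\lambda$, and the $g$-orbit of $b(P)$ is Zariski dense.
Conjecture \ref{KS} holds for self-maps of abelian varieties by
\cite[Theorem 2]{Sil}. With \eqref{upper} this gives
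\[
\underline\alpha_f(P)\geq\alpha_g(b(P))=\lambda .
\]

\subsection{Arbitrary orbits}
The following statement completes the proof of Theorem \ref{main}.

\begin{thm}\label{allorbits}
Let $(X,\pi,f)$ be as in Theorem \ref{main} or Theorem \ref{bir}, and let
$P\in X_f(\kb)$ satisfy $\pi(P)\neq\infty$. Take $m$ and $Y_i$ as in
Lemma \ref{orbits} {\rm(1)}. Then $\alpha_f(P)$ exists, and
$\alpha_f(P)^m$ is the dynamical degree of $f^m|_{Y_i}$ for all large $i$.
\end{thm}

\begin{proof}
The maps $Y_i\dashrightarrow Y_{i+1}$ are generically finite, so the dynamical
degree $\delta$ of $f^m|_{Y_i}$ does not depend on $i$. It is enough to show
that $h_X(f^{i+mn}(P))^{1/n}\to\delta$ for each large $i$. Note that $Y_i$
dominates $\P^1$.

If $Y_i=X$, the orbit is dense and we are done. If $Y_i$ is a curve, then
$\delta=1$, and the heights are $O(\ell_n)$.

Otherwise $Y_i$ is a surface. Let $\nu\colon Y\to Y_i$ be a resolution. With the
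lift of $f^m$, it is a system of relative dimension $1$. For large $i$, a point
of $Y$ over $f^i(P)$ has a well-defined dense orbit $(y_n)$, and
$\nu(y_n)=f^{i+mn}(P)$. By Subsection \ref{dense}, $h_Y(y_n)^{1/n}\to\delta$.
The divisor $\nu^*H$ is ample on $Y_\eta$. So \eqref{upper} and
Lemma \ref{height} give
\[
h_X(\nu(y_n))=O(h_Y(y_n)),\qquad h_Y(y_n)=O\bigl(h_X(\nu(y_n))+\ell_n\bigr),
\]
and the assertion follows.
\end{proof}

\begin{rmk}\label{recover}
Let $g$ be a surjective endomorphism on a smooth projective surface $S$. Take
$X=S\times\P^1$ and $f(x,t)=(g(x),t+1)$. By Theorem \ref{allorbits},
$\alpha_g(x)=\alpha_f(x,0)$ exists for every $x$. If $\Orb_g(x)$ is Zariski
dense, then $Y_i$ dominates $S$, so $\alpha_g(x)\geq\delta_g$. This is the main
theorem of \cite{MSS}.
\end{rmk}

\subsection{Proof of Corollary \ref{surfaces}}
(1) Blow up the surface so that $t$ becomes a morphism to $\P^1$. This gives a
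system of relative dimension $1$. A dense orbit eventually avoids the finitely
many centers. Its tail therefore lifts to a well-defined dense orbit, with
comparable heights by \eqref{upper}. Now apply Theorem \ref{main}.

(2) For large $n$, the map $R(n,\cdot)$ has degree $q$, and its coefficients
have height $O(\ell_n)$. The usual estimate by resultants gives
$h(y_{n+1})=q\,h(y_n)+O(\ell_n)$. By telescoping, $h(y_n)=cq^n+O(\ell_n)$ with
$c\geq0$. Suppose that $c=0$. For large $n$, the points $(n,y_n)$ form an orbit
of the map $(t,y)\mapsto(t+1,R(t,y))$ on $\P^1\times\P^1$, of height $O(\ell_n)$.
Apply Theorem \ref{log} to the varieties $Y_i$ of Lemma \ref{orbits} (1).
It shows that $y_{i+ms}$ is a rational function of $s$ for each large $i$. \qed

\end{document}
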